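\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Nbd}[2]{\mathcal N_{#1}(#2)}

\title[Uniform projection bounds from one rotation]{Nearly Sharp Uniform Projection Bounds\\from a Single Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $\alpha\in(0,1)$, Jia, Mangiapanello, Marshall, and Risner found an explicit homogeneous, strongly separated self-similar set $E_\alpha\subset\C$ of positive and finite length such that, for small $\delta$,
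\[
 \sup_{\theta}\cH^1\bigl(\pi_\theta(\Nbd{\delta}{E_\alpha})\bigr)
 \lesssim_\alpha(\log\delta^{-1})^{-\alpha},
 \qquad
 \gamma(\Nbd{\delta}{E_\alpha})\asymp_\alpha(\log\delta^{-1})^{-1/2}.
\]
Here $\pi_\theta$ is orthogonal projection, $\mathcal N_\delta$ is the $\delta$-neighbourhood, and $\gamma$ is analytic capacity. We give a short proof of this theorem, using a system in which only one map rotates. The projection bound follows by iterating one elementary covering inequality, with no Fourier analysis, discrepancy estimate, simultaneous Diophantine approximation, or probability. The capacity bounds follow from Tolsa's curvature characterization by induction on the depth. Four maps already give $\alpha=13/20$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}
For $\theta\in\R$ and $z\in\C$, put $\pi_\theta(z):=\operatorname{Re}(e^{-i\theta}z)$. Averaging the lengths of the projections of a compact set $K\subset\C$ gives its \emph{Favard length}
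\[
 \Fav(K):=\frac1\pi\int_0^\pi\cH^1(\pi_\theta(K))\,d\theta.
\]
We write $\Nbd{\delta}{K}$ for the closed $\delta$-neighbourhood of $K$. The \emph{analytic capacity} $\gamma(K)$ is the supremum of $\lim_{z\to\infty}|zf(z)|$ over analytic functions $f$ on $\C\setminus K$ with $|f|\le1$ and $f(\infty)=0$.

When $K$ is purely unrectifiable and has finite length, Besicovitch's projection theorem shows that $\Fav(\Nbd{\delta}{K})\to0$ as $\delta\to0$. When the length is also positive, the decay is no faster than $(\log\delta^{-1})^{-1}$, by Mattila \cite{Mattila1990}. Jia, Mangiapanello, Marshall, and Risner \cite{JMMR} recently showed that deterministic self-similar sets can come arbitrarily close to this exponent, in all directions at once. This article gives a simpler proof of their theorem.

\subsection{Every exponent below one}
The result to be proved is \cite[Theorem~1.1]{JMMR}.

\begin{theorem}\label{thm:main}
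Let $\alpha\in(0,1)$. There is an explicit finite system of planar similarities, with a common contraction factor and with the strong separation condition, such that the following hold for its attractor $E_\alpha$.
\begin{enumerate}[(1)]
 \item $E_\alpha$ lies in no line, $\dim_HE_\alpha=1$, and $0<\cH^1(E_\alpha)<\infty$.
 \item For all small $\delta>0$,
 \[
 \sup_{0\le\theta<\pi}\cH^1\bigl(\pi_\theta(\Nbd{\delta}{E_\alpha})\bigr)
 \lesssim_\alpha(\log\delta^{-1})^{-\alpha}.
 \]
 \item For all small $\delta>0$,
 \[
 \gamma(\Nbd{\delta}{E_\alpha})\asymp_\alpha(\log\delta^{-1})^{-1/2}.
 \]
\end{enumerate}
The system depends on $\alpha$ alone.
\end{theorem}

\subsection{The explicit systems}
Let $\varphi:=(1+\sqrt5)/2$ and $\omega:=2\pi\varphi$. For an integer $L\ge4$, consider a row of $L-1$ homotheties and one rotating map:
\begin{equation}\label{eq:maps}
 F_a(z):=\frac zL+\frac{2a-L}{L-1}\quad(1\le a\le L-1),
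 \qquad
 F_L(z):=\frac{e^{i\omega}z}{L}+\frac{2i}3.
\end{equation}
We prove that this system has all the properties in Theorem~\ref{thm:main} whenever
\begin{equation}\label{eq:beta}
 \alpha<\beta_L:=\frac{\log(L-1)}{2\log L-\log(L-1)},
\end{equation}
and that $L\ge2/(1-\alpha)$ is enough for \eqref{eq:beta}. Since $\beta_4=0.656\ldots$, the four maps
\[
 \frac z4-\frac23,\qquad \frac z4,\qquad \frac z4+\frac23,\qquad
 \frac{e^{i\omega}z}4+\frac{2i}3
\]
give the exponent $13/20$. For comparison, the example singled out in \cite[Theorem~1.2]{JMMR} has sixteen maps and exponent $53/100$.

\subsection{Vitushkin inequalities and higher-dimensional planes}
Two consequences of Theorem~\ref{thm:main} are drawn in \cite{JMMR}, and the same deductions apply to \eqref{eq:maps}. The first strengthens, for these neighbourhoods, the conjectured inequality $\Fav(K)\lesssim\gamma(K)$ discussed in \cite{CT2020}.

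\begin{corollary}\label{cor:vitushkin}
For all $\alpha,\delta\in(0,1)$, one has
$\Fav(\Nbd{\delta}{E_\alpha})\lesssim_\alpha\gamma(\Nbd{\delta}{E_\alpha})^{2\alpha}$.
\end{corollary}

In the second, $P_V$ is the orthogonal projection onto a subspace $V\subset\R^d$.

\begin{corollary}\label{cor:lift}
Let $1\le k<d$. The set $G:=E_\alpha\times[0,1]^{k-1}\times\{0\}^{d-k-1}\subset\R^d$ is the attractor of a finite homogeneous system of similarities with the open set condition. Moreover, $0<\cH^k(G)<\infty$ and, for all small $\delta>0$,
\[
 \sup_{\dim V=k}\cH^k\bigl(P_V(\Nbd{\delta}{G})\bigr)
 \lesssim_{k,\alpha}(\log\delta^{-1})^{-\alpha}.
\]
\end{corollary}

\subsection{Related work: stacks, rotations, and curvature}
\subsubsection{Deterministic constructions}
For self-similar sets without rotations, the first decay rate for Favard length is due to Peres and Solomyak \cite{PS2002}, and the first power of $\log\delta^{-1}$ to Nazarov, Peres, and Volberg \cite{NPV2010}.

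The geometric mechanism used here goes back to Ero\u glu \cite[Section~3]{Eroglu2007}. Nonrotating maps produce long collinear stacks of cylinders, and a stack has a short projection once a rotation turns it nearly parallel to the kernel of $\pi_\theta$. His example already has a single rotating map with a quadratic irrational rotation number. He turns a stack by a consecutive run of that map. Such runs have exponentially small mass, and the resulting bound is a negative power of $\log\log\delta^{-1}$.

The closest work is \cite{JMMR}, from which we take the layout of the disks and the idea of placing almost all of them in one row. There the orientation is treated as a random walk driven by $q$ rotating maps, and it is allowed to equidistribute before each attempt to form a stack. The exponent obtained is less than $q/(q+2)$, so $q$ must be large. The proof therefore constructs simultaneously badly approximable algebraic vectors, bounds the discrepancy of the walk by the Erd\H os--Tur\'an inequality and a packing estimate on the $q$-torus, and builds a cover from a stopping time \cite[Sections~3--5]{JMMR}.

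Our observation is that equidistribution is unnecessary when $q=1$. Along an address the orientation then takes the values $0,\omega,2\omega,\dots$ in order, and it cannot skip a favourable one. Letting arbitrary nonrotating symbols separate the rotating ones removes the loss of mass in Ero\u glu's argument. Lemma~\ref{lem:recursion} expresses this as a single inequality between projected lengths.

\subsubsection{Random constructions}
Mattila's exponent is attained in expectation by several random Cantor sets \cite{PS2002,Zhang2020,CDD2026}. For random rotations, Zhang \cite{Zhang2020} and Chang, D\k{a}browski, and Del Nin \cite{CDD2026} also argue by recurrences between stages of the construction. Their recurrences involve an average over the random angles, whereas ours holds for each direction.

\subsubsection{Analytic capacity}
The square-root law for four-corner Cantor sets is due to Mattila \cite{Mattila1996}, Eiderman \cite{Eiderman1998}, and Mateu, Tolsa, and Verdera \cite{MTV2003}; rotated versions appear in \cite{CDD2026,JMMR}. As in \cite{JMMR}, we start from Tolsa's characterization of $\gamma$ by curvature \cite{Tolsa2003}. It is the only nonelementary result used to prove Theorem~\ref{thm:main}. The idea behind our upper bound, that mass either splits unevenly or creates curvature, is that of \cite[Section~6]{JMMR}. We condense it into one induction (Lemma~\ref{lem:curvature}), which needs no regrouping of the alphabet and no division of cylinders into balanced and unbalanced ones.

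\subsection{Notation and organization}
The integer $L\ge4$ is fixed throughout, and
\[
 r:=L-1,\qquad \rho:=r/L=1-1/L.
\]
Constants implicit in $\lesssim$, $\gtrsim$, and $\asymp$ depend only on $L$ and on any subscripts. The ball $B(z,t)$ is closed, and $F_\sharp\nu$ is the image of a measure $\nu$ under $F$.

Section~\ref{sec:geometry} records the geometry of \eqref{eq:maps}. Sections~\ref{sec:projection} and~\ref{sec:capacity} estimate the projections and the capacity of its iterates. Section~\ref{sec:conclusions} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:vitushkin}, and Section~\ref{sec:lift} proves Corollary~\ref{cor:lift}.

\section{The cylinders and their geometry}\label{sec:geometry}
Let $D:=B(0,1)$. For a word $w=a_1\cdots a_N$ in the symbols $1,\dots,L$, write $|w|:=N$, $F_w:=F_{a_1}\circ\cdots\circ F_{a_N}$, and $D_w:=F_w(D)$. The empty word gives the identity map.

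\begin{lemma}\label{lem:disks}
The disks $D_1,\dots,D_L$ are pairwise disjoint and lie in the interior of $D$. No line meets all three of $D_1$, $D_{L-1}$, $D_L$.
\end{lemma}
\begin{proof}
All radii equal $1/L\le1/4$. The first $L-1$ centers are real, have spacing $2/r>2/L$, and have modulus at most $1-1/r<1-1/L$. The corresponding disks lie in the strip $|\operatorname{Im}z|\le1/4$, while on $D_L$ we have $\operatorname{Im}z\ge5/12$ and $|z|\le11/12$. This proves the first assertion.

Next, $\operatorname{Re}z\le-5/12$ on $D_1$, $\operatorname{Re}z\ge5/12$ on $D_{L-1}$, and $|\operatorname{Re}z|\le1/4$ on $D_L$. In a collinear triple, the point of $D_L$ would thus lie between the other two. It would then lie in the strip, which is impossible.
\end{proof}

In particular, the system is strongly separated. Fix $g\in(0,1)$ such that any two of the sets $D_1,\dots,D_L,\partial D$ are at distance at least $g$. The iterates
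\[
 E_N:=\bigcup_{|w|=N}D_w
\]
consist of $L^N$ disjoint disks of radius $L^{-N}$, and they decrease to the attractor $E$. Since $\varnothing\ne E\subset E_1$, we have $\Nbd gE\subset D\subset\Nbd2E$. Applying each $F_w$ with $|w|=N$ and taking unions gives
\begin{equation}\label{eq:sandwich}
 \Nbd{gL^{-N}}E\subset E_N\subset\Nbd{2L^{-N}}E.
\end{equation}

Define probability measures $\mu_N$ on $E_N$ by
\[
 \mu_0:=\tfrac12\cH^1|_{[-1,1]},\qquad
 \mu_{N+1}:=\frac1L\sum_{a=1}^L(F_a)_\sharp\mu_N.
\]

\begin{lemma}\label{lem:growth}
For every $N\ge0$ and every Borel set $U$, one has $\mu_N(U)\le g^{-1}\diam U$. Moreover, $g\le\cH^1(E)\le2$.
\end{lemma}
\begin{proof}
The first bound is clear if $N=0$ or $\diam U\ge g$. Otherwise $U$ misses all the first-level disks except possibly one, say $D_a$, and induction gives
\[
 \mu_N(U)=L^{-1}\mu_{N-1}(F_a^{-1}U)\le g^{-1}\diam U.
\]
By compactness, a countable open cover of $E$ covers some $E_N$, so its diameters sum to at least $g$. On the other hand, the diameters of the disks of $E_N$ sum to $2$.
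\end{proof}

\section{Collinear cylinders and the first rotating symbol}\label{sec:projection}
Put
\[
 f_N(\theta):=\cH^1(\pi_\theta(E_N)),\qquad S_N:=\sup_{\theta\in\R}f_N(\theta).
\]
Both are nonincreasing in $N$, and $S_0=2$.

\begin{theorem}\label{thm:projection}
If $0<\alpha<\beta_L$, then $S_N\lesssim_\alpha N^{-\alpha}$ for all $N\ge2$.
\end{theorem}

\subsection{The covering inequality}
\begin{lemma}\label{lem:recursion}
For all integers $N\ge0$, $h\ge1$ and all $\theta\in\R$,
\begin{equation}\label{eq:recursion}
 f_{N+h}(\theta)\le
 2\min\bigl\{\rho^h,\ |\cos\theta|+L^{-h}\bigr\}
 +(1-\rho^h)\,f_N(\theta-\omega).
\end{equation}
\end{lemma}
\begin{proof}
Let $\cR:=\{1,\dots,L-1\}$ be the set of nonrotating symbols. Sort the words of length $N+h$ according to the first occurrence, if any, of the symbol $L$ among their first $h$ letters. Since $E_{N+h-j-1}\subset E_N$ for $j<h$, this gives
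\[
 E_{N+h}\subset\bigcup_{v\in\cR^h}D_v\ \cup\
 \bigcup_{j=0}^{h-1}\bigcup_{v\in\cR^j}F_vF_L(E_N).
\]
The first union consists of $r^h$ disks of radius $L^{-h}$ with centers in $[-1,1]$. Its projection therefore has length at most $2\rho^h$, and also lies within $|\cos\theta|+L^{-h}$ of the origin.

In the second union, $F_vF_L$ has linear part $L^{-j-1}e^{i\omega}$. As $\pi_\theta(e^{i\omega}z)=\pi_{\theta-\omega}(z)$, the projection of $F_vF_L(E_N)$ has length $L^{-j-1}f_N(\theta-\omega)$. It remains to note that $\sum_{j=0}^{h-1}r^jL^{-j-1}=1-\rho^h$.
\end{proof}

The first entry of the minimum lets us replace $\theta$ by $\theta-\omega$ at a very small cost. The second produces a gain once $\cos\theta$ is small. The next lemma, a classical property of the golden ratio, says how many replacements are needed.

\begin{lemma}\label{lem:golden}
For every $\theta\in\R$ and every integer $Q\ge1$, there is an integer $0\le j<2Q$ with $|\cos(\theta-j\omega)|\le10/Q$.
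\end{lemma}
\begin{proof}
Take consecutive Fibonacci numbers $q<p$ with $Q\le q<2Q$. Cassini's identity
\[
 1=|p^2-pq-q^2|=|p-\varphi q|\,(p+q/\varphi)
\]
shows that $p$ and $q$ are coprime and that $|\varphi-p/q|<q^{-2}$. For $0\le j<q$, the numbers $jp/q$ run through all multiples of $1/q$ modulo one, and $|j\varphi-jp/q|<1/q$. Hence one of the angles $j\omega$ is within $3\pi/q\le10/Q$ of $\theta-\pi/2$ modulo $2\pi$.
\end{proof}

\subsection{Iteration and depth selection}
\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Fix an integer $n\ge1$ and set $h:=2L^2n$, so that $\rho^h\le e^{-2Ln}\le L^{-2n}$. Given $\theta$, Lemma~\ref{lem:golden} provides $0\le j<2L^n$ with $|\cos(\theta-j\omega)|\le10L^{-n}$.

Apply \eqref{eq:recursion} $j$ times, using the first entry of the minimum and $1-\rho^h\le1$. Then apply it once with $n$ in place of $h$, using the second entry. For every $N\ge0$, we obtain
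\begin{align*}
 f_{N+n+jh}(\theta)
 &\le2jL^{-2n}+f_{N+n}(\theta-j\omega)\\
 &\le4L^{-n}+22L^{-n}+(1-\rho^n)S_N.
\end{align*}
The number $T:=2L^nh=4nL^{n+2}$ does not depend on $\theta$, and $n+jh\le T$. Therefore
\begin{equation}\label{eq:contraction}
 S_{N+T}\le(1-\rho^n)S_N+26L^{-n}\qquad\text{for all }N\ge0.
\end{equation}
Iterate \eqref{eq:contraction} $\lfloor N/T\rfloor$ times, starting from $S_0=2$. The error terms form a geometric series with sum at most $26L^{-n}\rho^{-n}=26r^{-n}$, so
\begin{equation}\label{eq:two-terms}
 S_N\le26r^{-n}+2\exp\bigl(1-\rho^nN/T\bigr)
 \qquad\text{for all }N\ge0,\ n\ge1.
\end{equation}

For $N\ge2$, choose $n:=\lceil\alpha\log_rN\rceil$, so that $N^\alpha\le r^n<rN^\alpha$. The first term in \eqref{eq:two-terms} is at most $26N^{-\alpha}$. Since $L^2/r=r^{1/\beta_L}$,
\[
 \frac{\rho^nN}{T}=\frac{N}{4L^2n\,r^{n/\beta_L}}
 \gtrsim\frac{N^{1-\alpha/\beta_L}}{\log N}.
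\]
As $\alpha<\beta_L$, the second term decays faster than any power of $N$.
\end{proof}

\section{The analytic capacity by induction on the depth}\label{sec:capacity}
\begin{theorem}\label{thm:capacity}
For all $N\ge0$, one has $\gamma(E_N)\asymp(N+1)^{-1/2}$.
\end{theorem}

\subsection{Curvature and self-similarity}
The \emph{Menger curvature} $c(x,y,z)$ is the reciprocal of the radius of the circle through $x,y,z$. It is zero when the points lie on a line, and in particular when two of them coincide. For a finite positive Borel measure $\nu$, let
\[
 c^2(\nu):=\iiint c(x,y,z)^2\,d\nu(x)\,d\nu(y)\,d\nu(z).
\]
Call $\nu$ \emph{admissible} for a compact set $K$ if it is supported on $K$ and
\[
 \nu(B(z,t))\le t\quad(z\in K,\ t>0),\qquad c^2(\nu)\le\nu(K).
\]

\begin{theorem}[Tolsa {\cite{Tolsa2003}}; see {\cite[Theorem~A]{Tolsa2005}}]\label{thm:Tolsa}
For compact $K\subset\C$, one has
$\gamma(K)\asymp\sup\{\nu(K):\nu\text{ is admissible for }K\}$,
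with absolute constants.
\end{theorem}

A measure $\nu$ on $E_{N+1}$ splits as $\nu=\sum_a(F_a)_\sharp\nu_a$, where $\nu_a$ is a measure on $E_N$ of mass $m_a:=\nu(D_a)$. Since $F_a$ multiplies curvature by $L$,
\begin{equation}\label{eq:split}
 c^2(\nu)=L^2\sum_{a=1}^Lc^2(\nu_a)+X(\nu),
\end{equation}
where $X(\nu)$ is the contribution of the triples not contained in a single $D_a$. Such a triple has two points at distance at least $g$, so its curvature is at most $2/g$. Also, by Lemma~\ref{lem:disks} and compactness, $c$ has a positive minimum $c_0$ on $D_1\times D_{L-1}\times D_L$. Thus
\begin{equation}\label{eq:cross}
 c_0^2\,m_1m_{L-1}m_L\le X(\nu)\le4g^{-2}\nu(\C)^3.
\end{equation}

\subsection{The lower bound}
For $\nu=\mu_{N+1}$ we have $\nu_a=\mu_N/L$, so \eqref{eq:split} and \eqref{eq:cross} give $c^2(\mu_{N+1})\le c^2(\mu_N)+4g^{-2}$. Since $\mu_0$ is supported on a line, it follows that $c^2(\mu_N)\le4g^{-2}N$.

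Put $\lambda:=\frac g2(N+1)^{-1/2}$. Then $c^2(\lambda\mu_N)\le4g^{-2}N\lambda^3\le\lambda$, and $\lambda\mu_N(B(z,t))\le t$ by Lemma~\ref{lem:growth}. Hence $\lambda\mu_N$ is admissible for $E_N$, and Theorem~\ref{thm:Tolsa} gives $\gamma(E_N)\gtrsim(N+1)^{-1/2}$.

\subsection{The upper bound}
For a finite positive measure $\nu$ on $E_N$, define
\[
 \Phi_N(\nu):=c^2(\nu)+L^{2N}\sum_{|w|=N}\nu(D_w)^3.
\]

\begin{lemma}\label{lem:curvature}
There is $\kappa>0$ such that $\Phi_N(\nu)\ge(1+\kappa N)\,\nu(\C)^3$ for every $N\ge0$ and every finite positive measure $\nu$ on $E_N$.
\end{lemma}
\begin{proof}
On the simplex $\{m_a\ge0,\ \sum_am_a=1\}$, strict convexity gives $L^2\sum_am_a^3\ge1$, with equality only when every $m_a$ equals $1/L$. At that point $m_1m_{L-1}m_L>0$. By compactness, there is $\kappa>0$ such that, on the whole simplex,
\begin{equation}\label{eq:simplex}
 L^2\sum_am_a^3+c_0^2\,m_1m_{L-1}m_L\ge1+\kappa.
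\end{equation}

The case $N=0$ of the lemma is immediate. Assume it for $N$, and let $\nu$ be a measure on $E_{N+1}$. By homogeneity we may suppose that $\nu(\C)=1$. Since $\nu(D_{aw})=\nu_a(D_w)$, it follows from \eqref{eq:split}, \eqref{eq:cross}, and \eqref{eq:simplex} that
\begin{align*}
 \Phi_{N+1}(\nu)&=L^2\sum_a\Phi_N(\nu_a)+X(\nu)\\
 &\ge(1+\kappa N)L^2\sum_am_a^3+c_0^2\,m_1m_{L-1}m_L
 \ \ge\ \kappa N+1+\kappa.\qedhere
\end{align*}
\end{proof}

Let $\nu$ be admissible for $E_N$, with mass $M$. Then $c^2(\nu)\le M$, and $\nu(D_w)\le L^{-N}$ for $|w|=N$. Consequently
\[
 (1+\kappa N)M^3\le\Phi_N(\nu)\le M+\sum_{|w|=N}\nu(D_w)=2M.
\]
Thus $M\lesssim(N+1)^{-1/2}$, and Theorem~\ref{thm:Tolsa} finishes the proof of Theorem~\ref{thm:capacity}.\qed

\section{Proofs of the main results and their scope}\label{sec:conclusions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L:=\max\{4,\lceil2/(1-\alpha)\rceil\}$, and let $E_\alpha:=E$ be the attractor of \eqref{eq:maps}. Since $r\log L\ge\frac34L\log4>L$,
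\[
 1-\beta_L=\frac{2\log(1+1/r)}{\log(L^2/r)}
 <\frac2{r\log L}<\frac2L\le1-\alpha.
\]
Hence $\alpha<\beta_L$. Lemma~\ref{lem:disks} gives strong separation. It also gives noncollinearity, because $E$ meets every $D_a$. The rest of (1) follows from Lemma~\ref{lem:growth}. For small $\delta$, \eqref{eq:sandwich} gives
\[
 E_{\lceil\log_L(2/\delta)\rceil}\subset\Nbd\delta E\subset E_{\lfloor\log_L(g/\delta)\rfloor}.
\]
Both depths are comparable to $\log\delta^{-1}$. Projected length and analytic capacity are monotone under inclusion, so Theorems~\ref{thm:projection} and~\ref{thm:capacity} yield (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vitushkin}]
Parts (2) and (3) of Theorem~\ref{thm:main} give the inequality for $\delta$ below some $\delta_0>0$. For $\delta_0\le\delta<1$, the neighbourhood lies in $B(0,2)$ and contains a disk of radius $\delta_0$. Its Favard length is then at most $4$, and its capacity is at least $\delta_0$.
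\end{proof}

The sets above differ from those of \cite{JMMR}. Lemma~\ref{lem:recursion} uses the fact that there is only one rotation angle, and we do not reprove the projection estimates for their particular systems with several angles. As in \cite{JMMR}, the number of maps grows as $\alpha\to1$, and nothing is claimed at $\alpha=1$.

\section{Lifting to higher dimensions}\label{sec:lift}
We include the slicing argument of \cite[Section~8]{JMMR} for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
Write $E=E_\alpha$ and $\R^d=\C\times\R^{k-1}\times\R^{d-k-1}$. The set $G$ is the attractor of the $L^k$ similarities
\[
 (x,y,z)\longmapsto\bigl(F_a(x),\,(y+b)/L,\,z/L\bigr),
 \qquad1\le a\le L,\quad b\in\{0,\dots,L-1\}^{k-1}.
\]
They satisfy the open set condition, with the open set $\operatorname{int}D\times(0,1)^{d-2}$. Under that condition, the attractor of $L^k$ similarities of ratio $1/L$ has positive and finite $\cH^k$-measure \cite[Section~5.3]{Hutchinson1981}.

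Given a $k$-dimensional subspace $V$, choose a unit vector $e\in V$ orthogonal to the $k-1$ directions of the cube. There are $t\in[0,1]$ and $\theta\in\R$ such that $\langle(x,y,0),e\rangle=t\pi_\theta(x)$. Let $Y$ be a maximal $2\delta$-separated subset of $\pi_\theta(E)$, so that $2\delta\,\#Y\le\cH^1(\pi_\theta(\Nbd\delta E))$. The $e$-coordinates of the points of $P_V(\Nbd\delta G)$ lie within $3\delta$ of $tY$, and hence in a set of length at most $6\delta\,\#Y$. For $\delta<1$, the set $P_V(\Nbd\delta G)$ also lies in a ball of radius $\sqrt k+1$. By Fubini's theorem,
\[
 \cH^k\bigl(P_V(\Nbd\delta G)\bigr)\lesssim_k\cH^1\bigl(\pi_\theta(\Nbd\delta E)\bigr).
\]
Since $\pi_{\theta+\pi}=-\pi_\theta$, Theorem~\ref{thm:main}(2) bounds the right side.
\end{proof}

\end{document}
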